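# An Elementary Proof of Eisenberg–Gale Duality for Infinite-Dimensional Fisher Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Kroer showed that a linear Fisher market with a continuum of items has an equilibrium in which no item is shared, and that its equilibria are exactly the optimal solutions of an Eisenberg–Gale program and its dual. Their argument rests on the Dvoretzky–Wald–Wolfowitz theorem. We give a short, self-contained proof of their full theorem, for arbitrary budgets and integrable valuations. We minimize the dual objective, group the items by their set of highest bidders, and share the price of each group by least squares. The first-order condition then forces every buyer to spend exactly its budget. Pure allocations, primal and dual attainment and strong duality all come from this one construction. It needs no Lyapunov-type theorem, weak compactness, fixed point theorem or duality theorem.

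## 1. Introduction

In a Fisher market, buyers with fixed budgets compete for a fixed supply of items. A market equilibrium (ME) prices the items so that every buyer can receive a favorite affordable bundle and nothing of positive price is left over. With linear utilities and finitely many items, the equilibrium allocations are those that maximize the budget-weighted sum of log utilities (Eisenberg and Gale 1959).

Gao and Kroer (2020, Theorem 1) carried this characterization over to a continuum of items. They also showed that some equilibrium is *pure*, meaning that it hands the buyers disjoint sets. Under equal budgets, a pure equilibrium solves the cake-cutting problem of Weller (1985).

The continuum raises three difficulties. The feasible allocations are not norm compact, an optimal allocation may be fractional, and Slater's condition fails in $L^1$. For the first two, Gao and Kroer invoke the theorem of Dvoretzky, Wald and Wolfowitz (1951), an extension of Lyapunov's convexity theorem. The third calls for a separate argument.

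We avoid all three by finding the prices first. Once buyer $i$ bids a fixed multiple $\beta_i v_i$ of its valuation, the only decision left is how to break ties. There are finitely many possible sets of tied buyers. Moreover, where buyers tie, their valuations are proportional to the price. So we only have to choose finitely many payments and then cut according to a *single* measure.

### 1.1. Summary of contributions

**An elementary construction of a pure equilibrium.** Lemma 1 produces the prices and a partition of the items. Its proof uses the extreme value theorem in finite dimensions, dominated convergence and the intermediate value theorem. Ties may have positive measure, and valuations may vanish or be unbounded. We do not discretize or smooth the market, and we do not assume the theorem for finitely many items.

**One construction for the whole theorem.** The resulting primal and dual solutions have zero duality gap, so each certifies that the other is optimal. This removes the need for a primal existence proof, a purification theorem and a strong duality proof. Uniqueness of the dual solution also follows. What remains are two routine verifications (Lemmas 2 and 3). They correspond to computations of Gao and Kroer and are not new, but we prove them in full.

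### 1.2. Related work

**Fair division.** Weller (1985) applies a fixed point theorem to partitions that award each item to an agent of largest weighted density. For equal budgets, Segal-Halevi and Sziklai (2019) identify Nash-optimal divisions with a strong form of competitive equilibrium. They obtain existence from Dubins and Spanier (1961), whose compactness theorem is a case of the Dvoretzky–Wald–Wolfowitz theorem. Their paper and that of Gao and Kroer are the closest to ours. The function $\beta\mapsto\int\max_i\beta_iv_i$ is also an established tool for maxmin division (Legut and Wilczyński 1988, Dall'Aglio and Di Luca 2011).

**Semi-discrete optimal transport.** When ties are negligible, it is standard to obtain cells of prescribed mass by optimizing over finitely many weights (Aurenhammer et al. 1998). Wolansky (2012) characterizes the attainable value vectors through the function above while allowing ties. His proof uses smoothing, weak compactness, and the theorems of Krein–Milman and Lyapunov.

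**Market equilibrium computation.** The finite-dimensional dual program appears in Cole et al. (2017), and we use Gao and Kroer's reduction of the infinite-dimensional dual to $n$ variables. Our least-squares payments are the *balanced flows* of Devanur et al. (2008). Their role here reflects a familiar fact of convex analysis: a nonzero subgradient of least norm yields a descent direction. Our contribution is to combine these ideas on the finitely many tie sets, so that no infinite-dimensional existence theorem is needed. We are not aware of an earlier proof of the theorem along these lines.

## 2. Fisher Markets with a Continuum of Items

**Measure-theoretic notation.** The item space $\Theta\subseteq\mathbb R^d$ is compact and carries Lebesgue measure $\mu$. We write $L^1_+$ and $L^\infty_+$ for the nonnegative cones of $L^1(\Theta)$ and $L^\infty(\Theta)$. Relations between their elements hold almost everywhere (a.e.). Put
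$$\langle f,g\rangle=\int_\Theta fg\,d\mu,\qquad f(A)=\int_A f\,d\mu .$$
The indicator of $A$ is $\mathbf 1_A$, and $\mathbf 1=\mathbf 1_\Theta$. We set $\log 0=-\infty$.

**Fisher market.** Buyer $i\in[n]=\{1,\dots,n\}$ has a budget $B_i>0$ and a valuation $v_i\in L^1_+$ with $v_i(\Theta)>0$. We fix an everywhere finite, nonnegative representative of each $v_i$. An allocation is a tuple $x\in(L^\infty_+)^n$. It is *pure* if $x_i=\mathbf 1_{\Theta_i}$ for a.e.-disjoint measurable sets $\Theta_i$.

An allocation $x$ and prices $p\in L^1_+$ form a *market equilibrium* if two conditions hold.

- *Buyer optimality:* each $x_i$ maximizes $\langle v_i,y\rangle$ over $\{y\in L^\infty_+:\langle p,y\rangle\le B_i\}$.
- *Market clearance:* $\sum_i x_i\le\mathbf 1$ and $\langle p,\mathbf 1-\sum_i x_i\rangle=0$.

## 3. Equilibrium and Duality

The two programs of Gao and Kroer are
$$z^*=\sup\Big\{z(x):=\sum_i B_i\log\langle v_i,x_i\rangle\ \Big|\ x\in(L^\infty_+)^n,\ \sum_i x_i\le\mathbf 1\Big\},\tag{P}$$
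$$w^*=\inf\Big\{w(p,\beta):=\langle p,\mathbf 1\rangle-\sum_i B_i\log\beta_i\ \Big|\ p\in L^1_+,\ \beta\in\mathbb R^n_+,\ p\ge\beta_iv_i\ \ \forall i\Big\}.\tag{D}$$
Let $C=\sum_i B_i(1-\log B_i)$. Parts (a)–(c) below are their Theorem 1. All proofs are in the appendix.

**Theorem 1.**

(a) *Problem (P) has a pure optimal solution.*

(b) *Problem (D) has an optimal solution $(p^*,\beta^*)$. The vector $\beta^*$ is unique, and $p^*=\max_i\beta_i^*v_i$ a.e.*

(c) *A pair $(x,p)\in(L^\infty_+)^n\times L^1_+$ is an ME if and only if $x$ is optimal for (P) and $(p,\beta^*)$ is optimal for (D).*

*Moreover, $w^*=z^*+C$, and every ME satisfies $\langle p,x_i\rangle=\beta_i^*\langle v_i,x_i\rangle=B_i$ for all $i$.*

The substance of the theorem lies in the next lemma. It says that, for suitable bids, every item can go to a highest bidder while every budget is spent exactly.

**Lemma 1.** *There are $\beta^*\in(0,\infty)^n$ and a measurable partition $\Theta_1,\dots,\Theta_n$ of $\Theta$ such that $p^*:=\max_j\beta_j^*v_j$ satisfies*
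$$p^*=\beta_i^*v_i\ \text{ on }\Theta_i\qquad\text{and}\qquad p^*(\Theta_i)=B_i\qquad\text{for all }i.$$

The idea is to let $\beta^*$ minimize the dual objective and to group the items by their set of highest bidders. We share the price of each group among those bidders so that the vector $h$ of budget surpluses is as short as possible. Scaling each $\beta_i^*$ by $1+th_i$ then changes the dual objective at rate $-\|h\|_2^2$. Since $\beta^*$ is a minimizer, $h=0$.

**Example 1 (Ties).** Let $\Theta=[0,1]$, $B=(\frac13,\frac13,\frac13)$ and $(v_1,v_2,v_3)=(\mathbf 1_{[0,1/2]},\mathbf 1,\mathbf 1_{(1/2,1]})$. Here $\beta^*=(1,1,1)$ and $p^*=\mathbf 1$. Buyers 1 and 2 tie on the left half, and buyers 2 and 3 tie on the right half. Neither equal sharing nor a priority order meets the budgets. The least-squares payments are $(\frac13,\frac16)$ on the left and $(\frac16,\frac13)$ on the right, which give the pieces $[0,\frac13]$, $(\frac13,\frac23]$ and $(\frac23,1]$.

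To pass from Lemma 1 to the theorem, call $(x,p,\beta)$ a *KKT triple* if $x$ is feasible for (P), $(p,\beta)$ is feasible for (D), and
$$\Big\langle p,\mathbf 1-\sum_j x_j\Big\rangle=0,\qquad \langle p-\beta_iv_i,x_i\rangle=0,\qquad \beta_i\langle v_i,x_i\rangle=B_i\qquad\text{for all }i.\tag{1}$$
These conditions express both a zero duality gap and equilibrium.

**Lemma 2.** *If $x$ and $(p,\beta)$ are feasible, then $w(p,\beta)-z(x)\ge C$. Equality holds if and only if $(x,p,\beta)$ is a KKT triple.*

**Lemma 3.** *A pair $(x,p)$ is an ME if and only if $(x,p,\beta)$ is a KKT triple for some $\beta$.*

**Remark 1.** Lemma 2 alone does not show that optimal solutions satisfy (1), even when both optima are attained. One also needs $w^*=z^*+C$. In the arXiv text of Gao and Kroer, the proof of Lemma 3(b) uses this equality after deriving only the inequality. Our Lemma 1 supplies the equality.

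**Other item spaces.** The journal version of Gao and Kroer's paper works with a measurable item space. Our proof uses the structure of $\mathbb R^d$ only to make the final cuts, so it extends directly.

**Corollary 1.** *Theorem 1 holds on every atomless finite measure space $(\Theta,\mu)$. With the word "pure" deleted, it holds on every finite measure space.*

## 4. Summary and discussion

We derived the equilibrium and duality theorem from two finite-dimensional minimizations and one directional derivative. Lyapunov-type theorems divide a set according to several unrelated measures at once. An equilibrium needs less, because buyers only ever split a set on which their valuations are proportional.

Our argument does not describe the whole set of attainable utilities, which Gao and Kroer use in their algorithmic results. Nor is it an algorithm, since the tie sets depend on the exact dual minimizer.

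## Technical Appendix: Proofs

### Proof of Lemma 1

**Choosing the prices.** For $\beta\in(0,\infty)^n$, let
$$\psi(\beta)=\int_\Theta\max_i\beta_iv_i\,d\mu-\sum_iB_i\log\beta_i .$$
The integral is Lipschitz in $\beta$ because the $v_i$ are integrable, so $\psi$ is continuous. A maximum is at least an average, so
$$\psi(\beta)\ge\sum_i\Big(\frac{v_i(\Theta)}{n}\beta_i-B_i\log\beta_i\Big).$$
Each summand is bounded below and tends to $+\infty$ as $\beta_i\to0$ or $\beta_i\to\infty$. Hence $\psi$ has compact sublevel sets and attains its minimum at some $\beta^*$. Let $p^*=\max_i\beta_i^*v_i$, which lies in $L^1_+$.

**Choosing the payments.** For nonempty $S\subseteq[n]$, let
$$T_S=\big\{\theta\in\Theta:\ \{i:\beta_i^*v_i(\theta)=p^*(\theta)\}=S\big\}.$$
These finitely many measurable sets partition $\Theta$. Consider payments $b_{iS}\ge0$, indexed by the pairs with $i\in S$, such that $\sum_{i\in S}b_{iS}=p^*(T_S)$ for every $S$. They form a nonempty compact set. Choose payments that minimize $\sum_ih_i^2$, where
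$$h_i=B_i-\sum_{S\ni i}b_{iS}$$
is the surplus of buyer $i$, possibly negative.

If $b_{iS}>0$, then $h_i=\max_{j\in S}h_j$. Indeed, suppose $h_j>h_i$ for some $j\in S$. Moving a small $\varepsilon>0$ from $b_{iS}$ to $b_{jS}$ would change the sum of squares by $2\varepsilon(h_i-h_j)+2\varepsilon^2<0$. Therefore
$$\sum_Sp^*(T_S)\max_{j\in S}h_j=\sum_S\sum_{i\in S}b_{iS}h_i=\sum_i(B_i-h_i)h_i.\tag{2}$$

**The surpluses vanish.** For small $t>0$, put $\beta_i^t=(1+th_i)\beta_i^*>0$ and $p^t=\max_i\beta_i^tv_i$. Fix $\theta\in T_S$. Buyers outside $S$ bid strictly less than $p^*(\theta)$ at $t=0$. So for all sufficiently small $t$, depending on $\theta$, the maximum defining $p^t(\theta)$ is attained in $S$, and
$$\frac{p^t(\theta)-p^*(\theta)}{t}=p^*(\theta)\max_{j\in S}h_j .$$
Also, $|p^t-p^*|/t\le\|h\|_\infty\,p^*$ everywhere. Minimality of $\beta^*$, dominated convergence and (2) now give
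$$0\le\lim_{t\downarrow0}\frac{\psi(\beta^t)-\psi(\beta^*)}{t}=\sum_Sp^*(T_S)\max_{j\in S}h_j-\sum_iB_ih_i=-\sum_ih_i^2 .$$
Thus $h=0$, that is, $\sum_{S\ni i}b_{iS}=B_i$ for every $i$.

**Cutting.** Let $\theta_1$ denote the first coordinate of $\theta$. The nondecreasing function $r\mapsto p^*(T_S\cap\{\theta_1\le r\})$ is continuous, because hyperplanes are null. It takes the values $0$ and $p^*(T_S)$, because $\Theta$ is bounded. By the intermediate value theorem, $|S|-1$ parallel cuts divide $T_S$ into slices $T_{iS}$, $i\in S$, with $p^*(T_{iS})=b_{iS}$.

The sets $\Theta_i=\bigcup_{S\ni i}T_{iS}$ partition $\Theta$. By the definition of $T_S$, we have $p^*=\beta_i^*v_i$ on $\Theta_i$. Finally, $p^*(\Theta_i)=\sum_{S\ni i}b_{iS}=B_i$. ∎

### Proof of Lemma 2

Let $r_i=\beta_i\langle v_i,x_i\rangle/B_i$. If some $r_i=0$, then $w(p,\beta)-z(x)=+\infty$ and (1) fails. Otherwise, expanding the right-hand side verifies the identity
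$$w(p,\beta)-z(x)-C=\Big\langle p,\mathbf 1-\sum_ix_i\Big\rangle+\sum_i\langle p-\beta_iv_i,x_i\rangle+\sum_iB_i(r_i-1-\log r_i).$$
The pairings are nonnegative by feasibility. Also $r-1-\log r\ge0$, with equality exactly at $r=1$. So the right-hand side is nonnegative, and it vanishes exactly when (1) holds. ∎

### Proof of Lemma 3

**KKT ⇒ ME.** Market clearance is part of the definition of a KKT triple. By (1), $\beta_i>0$ and $\langle p,x_i\rangle=B_i$, so $x_i$ is affordable. It is optimal because every affordable $y$ satisfies
$$\beta_i\langle v_i,y\rangle\le\langle p,y\rangle\le B_i=\beta_i\langle v_i,x_i\rangle .$$

**ME ⇒ KKT.** Let $u_i=\langle v_i,x_i\rangle$. For any $y\in L^\infty_+$ and $\varepsilon>0$, buyer $i$ can afford $B_iy/(\langle p,y\rangle+\varepsilon)$, so this bundle has utility at most $u_i$. Clearing the denominator and letting $\varepsilon\downarrow0$ gives
$$B_i\langle v_i,y\rangle\le u_i\langle p,y\rangle .$$
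Taking $y=\mathbf 1$ shows that $u_i>0$, so we may set $\beta_i=B_i/u_i$. Taking $y=\mathbf 1_{\{p<\beta_iv_i\}}$ then shows that $p\ge\beta_iv_i$ a.e. Thus $(p,\beta)$ is feasible, and
$$0\le\langle p-\beta_iv_i,x_i\rangle=\langle p,x_i\rangle-B_i\le0 .$$
Market clearance supplies the feasibility of $x$ and the remaining condition in (1). ∎

### Proof of Theorem 1

**Part (a) and strong duality.** Take $\beta^*$, $p^*$ and $\{\Theta_i\}$ from Lemma 1, and let $x_i^*=\mathbf 1_{\Theta_i}$. Then
$$\sum_ix_i^*=\mathbf 1,\qquad (p^*-\beta_i^*v_i)x_i^*=0,\qquad \beta_i^*\langle v_i,x_i^*\rangle=p^*(\Theta_i)=B_i,$$
so $(x^*,p^*,\beta^*)$ is a KKT triple. By Lemma 2, all feasible $x$ and $(p,\beta)$ satisfy
$$z(x)+C\le w(p^*,\beta^*)=z(x^*)+C\le w(p,\beta).$$
Hence the pure allocation $x^*$ solves (P), the pair $(p^*,\beta^*)$ solves (D), and $w^*=z^*+C$ is finite. Lemma 2 now yields
$$(x,p,\beta)\text{ is a KKT triple}\iff x\text{ solves (P) and }(p,\beta)\text{ solves (D)}.\tag{3}$$

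**Part (b).** Let $(p,\beta)$ be any optimal solution of (D). By (3), $(x^*,p,\beta)$ is a KKT triple, so $\beta_i=B_i/\langle v_i,x_i^*\rangle=\beta_i^*$. Feasibility then gives $p\ge p^*$, and equality of the objective values gives $p(\Theta)=p^*(\Theta)$. Hence $p=p^*$ a.e.

**Part (c).** By Lemma 3 and (3), $(x,p)$ is an ME if and only if $x$ solves (P) and $(p,\beta)$ solves (D) for some $\beta$. By (b), this $\beta$ must be $\beta^*$. The identities $\langle p,x_i\rangle=\beta_i^*\langle v_i,x_i\rangle=B_i$ follow from (1). ∎

### Proof of Corollary 1

Only the cutting step of Lemma 1 needs to be replaced.

Suppose $\mu$ is atomless. Then so is the measure $p^*\,d\mu$: if $p^*(A)>0$, split $A\cap\{p^*>0\}$ into two sets of positive $\mu$-measure, and each has positive price. A finite atomless measure $\nu$ takes every value in $[0,\nu(A)]$ on the measurable subsets of $A$ (Sierpiński 1922). Applying this fact $|S|-1$ times in each $T_S$ produces the sets $T_{iS}$.

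For general $\mu$, define $x^*$ on each $T_S$ as follows. Put $x_i^*=0$ for $i\notin S$. For $i\in S$, put $x_i^*=b_{iS}/p^*(T_S)$ if $p^*(T_S)>0$, and $x_i^*=1/|S|$ otherwise. Then $\sum_ix_i^*=\mathbf 1$, $(p^*-\beta_i^*v_i)x_i^*=0$ and $\langle p^*,x_i^*\rangle=B_i$. So $(x^*,p^*,\beta^*)$ is a KKT triple. Apart from the claim of purity, the proof of Theorem 1 uses nothing else about $x^*$. ∎
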